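\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rp}{\mathbb{R}P^2}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\title{The number of isotopy types of maximal real plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The first part of Hilbert's sixteenth problem asks for the possible arrangements of the ovals of a real plane curve of degree $d$ with the maximal number of components. We prove that the number of these arrangements is $\exp(\Theta(d^2))$, the order found by Orevkov and Kharlamov for arbitrary smooth curves. The lower bound already holds for M-curves in maximal position with respect to two lines, whereas three lines leave only the simple Harnack curve. An analogous result holds in every projective toric surface. The main tool is a folding operation that exchanges the width of a Newton triangle for height, at a small cost in area, while preserving maximality and the nesting of the ovals.
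\end{abstract}

\section*{Introduction}

A smooth real plane curve of degree $d$ has at most $\binom{d-1}{2}+1$ real components \cite{Har}. The curves that reach this bound are the M-curves, and Hilbert's sixteenth problem asks how their components can be arranged in $\rp$. The answer is known up to degree $7$. In large degree, a first question is how long the list is. Let $I_d$ be the number of isotopy types of smooth real plane curves of degree $d$, and let $M_d$ be the number of those realised by M-curves. Orevkov and Kharlamov \cite{OK} proved that $\log I_d$ has order $d^2$, see also \cite{KO}. Their construction does not produce M-curves and, to our knowledge, the order of $\log M_d$ has remained unknown.

There are reasons to expect M-curves to be far less diverse than arbitrary curves. By a theorem of Mikhalkin \cite{Mikh}, an M-curve in maximal position with respect to three lines, that is a simple Harnack curve, has a topological type that depends only on $d$. Lang \cite{Lang} showed that much of this rigidity survives in his singular generalisation: with one hyperbolic node, the topological type is determined by a vertex of the Newton polygon. By a theorem of Haas \cite{Haas}, every M-curve obtained by primitive combinatorial patchworking is assembled from Harnack pieces, separated by paths of one or two edges ending on the boundary of the Newton polygon. We refer to \cite{GJKW} and \cite{Dem} for recent work on maximal patchworks. These results suggest that an M-curve can depart from the Harnack type only through the boundary of its Newton polygon. The boundary has size $d$, whereas $\exp(cd^2)$ isotopy types require about $d^2$ independent choices.

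In this paper, we show that nevertheless
\[ e^{cd^2}\;\leq\; M_d\;\leq\; e^{Cd^2} \]
for some constants $c,C>0$ and all large $d$, see Theorem \ref{thm:plane}. It is enough to drop one of the three lines of Mikhalkin's theorem to pass from a single type to $\exp(cd^2)$ types, and the same happens in any toric surface, see Theorem \ref{thm:toric}. We also show that any given arrangement of ovals occurs with positive density among the ovals of suitable M-curves, see Theorem \ref{thm:density}.

Section \ref{sec:setting} recalls what we need about patchworking. In Section \ref{sec:blocks}, we introduce blocks, which are M-curves whose Newton polygon is a triangle with two primitive sides. Blocks can be lined up along a toric divisor, and one oval from each can be enclosed in a common new oval. These two operations are modelled on the zone decompositions of \cite{Haas}. They produce Newton triangles that are very wide and very low, and so occupy a negligible part of the triangle of a plane curve.

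The new step is the folding operation of Section \ref{sec:fold}. We take a curve close to a high multiple of a hyperelliptic Harnack curve and concentrate almost all of its genus in one singular point. We then smooth this point according to a given block. The result is again a block, about twice as high and half as wide. Perturbing multiple curves goes back to Wiman \cite{Wim}, and points of high tangency were used to construct extremal curves by Brugall\'e \cite{Bru}. What matters here is that the relative loss of area is small enough for the operation to be repeated indefinitely. In Section \ref{sec:count}, we alternate enclosing and folding and count the resulting trees. The idea of counting through repeated nesting comes from \cite{OK}.

\tableofcontents

\section{Setting}\label{sec:setting}

\subsection{Curves in toric surfaces}

Let $\Delta\subset\R^2$ be a lattice polygon, $X_\Delta$ its toric surface and $g_\Delta$ the number of its interior lattice points. A real Laurent polynomial $f(x,y)$ with Newton polygon $\Delta$ defines a curve $C_f\subset X_\Delta$ that avoids the toric fixed points. We say that $f$ is \textbf{non-degenerate} if $C_f$ is smooth and transverse to the toric divisors. The genus of $C_f$ is then $g_\Delta$. If moreover $\R C_f$ has $g_\Delta+1$ components, we call $f$ an \textbf{M-polynomial}.

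The moment map identifies the closure of each quadrant of $(\R^*)^2$ with a copy of $\Delta$. The image of $\R C_f$ in these four copies is the \textbf{chart} of $f$. At a real point of a toric divisor, the two half-branches of $\R C_f$ lie in two distinct quadrants. These quadrants are exchanged by a sign change of $(x,y)$ that multiplies the truncation of $f$ to the corresponding side by $\pm1$. We refer to the sign changes of $(x,y)$ as \textbf{reflections}.

We say that $\Delta$ is \textbf{grounded} if it lies in the upper half-plane and has a side on the horizontal axis, its \textbf{bottom}. In this case, put
\[ Z(f):=\{f=0\}\subset\R^*\times\R. \]
By an \textbf{oval} of $f$, we mean a compact component of $Z(f)$. It bounds a disc in one of the half-planes $\pm x>0$. The ovals in this closed disc, ordered by nesting, form a rooted tree, and we say that $f$ \textbf{carries} this tree. Trees are considered up to isomorphism. An oval is \textbf{empty} if its tree has one vertex.

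An M-polynomial with grounded Newton polygon is \textbf{Harnack away from the bottom} if all the intersection points of $C_f$ with the divisors of the other sides lie on one component of $\R C_f$, and this component visits them in the order in which they appear along $\partial\Delta$ in the chart. For plane curves, this implies maximal position with respect to two lines in the sense of \cite{Mikh}.

\subsection{Patchworking and simple Harnack curves}\label{sec:harnack}

We use Viro's theorem in a global and in a local form. A subdivision of $\Delta$ is \textbf{regular} if its cells are the domains of linearity of a convex piecewise linear function $\nu$.

\begin{theorem}[see \cite{V1} and \cite{V2}]\label{thm:viro}
$a)$ Consider a regular lattice subdivision of $\Delta$ and real numbers $c_{ij}$ such that the truncation of $\sum c_{ij}x^iy^j$ to each cell is non-degenerate, with this cell as its Newton polygon. For small $t>0$, the polynomial $\sum c_{ij}t^{\nu(i,j)}x^iy^j$ is non-degenerate, and its chart is isotopic to the union of the charts of the truncations.

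$b)$ Let $G(s,z)$ be non-degenerate with Newton triangle $\conv\big((0,0),(Nm,0),(0,m)\big)$. Give the variables $\eps,s,z$ the weights $1,1,N$, and consider a real analytic germ
\[ F^\eps(s,z)=\eps^{Nm}G(s/\eps,z/\eps^N)+\text{terms of weight}>Nm. \]
For small $\eps>0$, the curve $F^\eps=0$ is smooth in a fixed neighbourhood of the origin. There, its real part is obtained from that of $F^0=0$ by replacing the singular point with a copy of $\{G=0\}\subset\R^2$. Each end $z\sim\lambda s^N$ of this copy is attached to the half-branch with the same $\lambda$ and the same sign of $s$. The position with respect to the axis $s=0$ is preserved.
\end{theorem}

\begin{Lemma}\label{lem:subdiv}
Let $T\subset\Delta$ be a lattice triangle each side of which is primitive or contained in $\partial\Delta$. There is a regular subdivision of $\Delta$ into $T$ and primitive triangles, with $\nu=0$ on $T$.
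\end{Lemma}

\begin{proof}
Remove the lattice points of $\Delta\setminus T$ one at a time, always choosing a vertex of the convex hull of the remaining lattice points. Then put them back in the reverse order, joining each one to the edges that it sees. Each step preserves regularity. A side of $T$ contained in $\partial\Delta$ is never seen, so all the new triangles are primitive.
\end{proof}

A \textbf{Harnack distribution} is a function $\Z^2\to\{\pm1\}$ that takes one value on one class of $\Z^2/2\Z^2$ and the opposite value on the three others. These are the eight functions $\pm(-1)^{ij+\alpha i+\beta j}$. Reflections and multiplication by $-1$ permute them transitively. Their values on any three classes can be prescribed.

Apply Theorem \ref{thm:viro} to a regular primitive triangulation of $\Delta$, with coefficients given by a Harnack distribution. We call the result a \textbf{Harnack polynomial}. Its chart is well known, see \cite{IV} and \cite{Mikh}. Each lattice point $p$ has exactly one quadrant in which its class carries the exceptional sign. The three vertices of a primitive triangle lie in distinct classes, so in this quadrant the curve separates $p$ from all its neighbours. The whole chart consists of these pieces, namely

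-- an empty oval around each interior lattice point,

-- an arc around each boundary lattice point, joining the two adjacent segments of $\partial\Delta$.

\noindent
Consecutive arcs lie in different quadrants, and together the arcs form one component. In particular, a Harnack polynomial is an M-polynomial.

\section{Blocks and first properties}\label{sec:blocks}

For integers $m\geq2$ and $a<b$, put $\Delta(m;a,b):=\conv\big((0,m),(a,0),(b,0)\big)$. We call $(0,m)$ the \textbf{apex}, and the two sides through it the \textbf{lateral} sides.

\begin{Definition}
A \textbf{block} of \textbf{height} $m$ and \textbf{width} $b-a$ is an M-polynomial $f$ with Newton polygon $\Delta(m;a,b)$, such that $a$ and $b$ are prime to $m$ and the two points of $C_f$ on the lateral divisors belong to the same component of $\R C_f$.
\end{Definition}

Thus $Z(f)$ consists of $g_{\Delta(m;a,b)}$ ovals and of two arcs, each running from the left end to the right end. Any Harnack polynomial on such a triangle is a block. The following operations preserve blocks and the trees that they carry: multiplication by a non-zero constant, reflections, positive rescalings of $x$ and $y$, and the shears $f\mapsto x^{km}f(x,x^{-k}y)$. A shear adds $km$ to $a$ and to $b$. By rescaling, we always arrange that the coefficient of $y^m$ is $1$ and that the coefficients $c_a,c_b$ of $x^a,x^b$ are $\pm1$.

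The half-branches at the two ends are asymptotic to $y^m=-c_ax^a$ and $y^m=-c_bx^b$. This determines how the two arcs connect them.

-- If $m$ is odd, each half-plane $\pm x>0$ contains one left and one right half-branch, and hence one arc.

-- If $m$ is even, then $a$ and $b$ are odd. Both left half-branches lie in $\{c_ax<0\}$ and both right ones in $\{c_bx<0\}$, so $c_a=c_b$. Since the arcs are disjoint, one joins the two upper half-branches and the other the two lower ones.

If $c_a=c_b$, some Harnack distribution agrees with the coefficients of $f$ at the three vertices. Indeed, the lateral sides are primitive, so the class of the apex differs from those of the two other vertices.

\begin{Proposition}\label{prop:subst}
Let $f$ be a block whose triangle $T$ is contained in a grounded polygon $\Delta$. Let $\delta$ be a Harnack distribution that agrees with $f$ at the vertices of $T$. Patchwork the coefficients of $f$ on $T$ and the signs $\delta$ outside $T$, using the subdivision of Lemma \ref{lem:subdiv}. The result is an M-polynomial that is Harnack away from the bottom. Its ovals are those of $f$ with their trees unchanged, some empty ovals, and one more oval if the apex of $T$ is interior to $\Delta$.
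\end{Proposition}

\begin{proof}
Triangulate $T$ primitively and use $\delta$ on all of $\Delta$. The resulting chart is the one of Section \ref{sec:harnack}, and its part over $T$ is the chart of a block with the same vertex coefficients as $f$. By the above discussion, this block and $f$ have the same number of ovals, and their arcs connect the same four half-branches in the same way. Replacing one with the other therefore changes neither the number of components nor the way the arcs outside $T$ are connected.
\end{proof}

Suppose now that $m$ is odd. The two arcs cut $\R^*\times\R$ into four regions. The \textbf{upper region} is the one that contains the points $(1,y)$ with $y\gg0$, and the \textbf{upper ovals} are the ovals that it contains. Any given oval becomes an upper oval after a reflection.

Consider two blocks with triangles $\Delta(m;a,b)$ and $\Delta(m;b,c)$ and with the same coefficient at $(b,0)$. Their common side is primitive, so the genus of their patchwork is the sum of their genera. All the ovals persist and the arcs are joined end to end. The patchwork is therefore a block, the \textbf{concatenation} of the two. Its upper ovals are those of the two blocks, placed side by side.

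\begin{Definition}
A block is \textbf{standard} if $m$ is odd, $a\equiv b\equiv-1\pmod m$ and $c_a=c_b=-1$.
\end{Definition}

After a shear, any two standard blocks of the same height can be concatenated, and the result is standard.

\begin{Lemma}\label{lem:standard}
Consider a block of odd height $m$ and width $w$, and one of its ovals. There is a standard block of height $m$ and width at most $w+4m$ in which this oval is an upper oval. Its ovals are those of the given block, with their trees unchanged, and some empty ones.
\end{Lemma}

\begin{proof}
Reflect the block so that the oval is an upper oval. Since $m$ is odd, there is an integer $b'\equiv-1\pmod m$ such that $b'-b$ is odd and $0<b'-b\leq2m$. The vertices of $\Delta(m;b,b')$ lie in three distinct classes. Hence there is a Harnack polynomial on this triangle with coefficients $1$, $c_b$ and $-1$ at the apex, at $(b,0)$ and at $(b',0)$. Concatenate it on the right, and proceed in the same way on the left.
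\end{proof}

\begin{Proposition}\label{prop:enclose}
Let $f_1,\dots,f_r$ be standard blocks of height $m$ and of total width $w$. There is a block of height $m+2$ and width at most $w+m+1$ with an oval that encloses exactly the upper ovals of $f_1,\dots,f_r$, placed side by side. Each of its other ovals is empty, or is an oval of some $f_i$ with its tree unchanged.
\end{Proposition}

\begin{proof}
Concatenate the $f_i$ into a standard block $f$ with triangle $T=\Delta(m;-1,w-1)$. Choose $b\equiv1\pmod{m+2}$ with $w-1\leq b\leq w+m$. The triangle $\Delta(m+2;-1,b)$ contains $T$, and it contains $(0,m)$ in its interior. Apply Proposition \ref{prop:subst} with the distribution that is positive exactly on the class of $(0,m)$. The result is a block.

In the positive quadrant, the chart outside $T$ contains an arc that turns around $(0,m)$ from one lateral side of $T$ to the other. It closes up the arc of $Z(f)$ lying in $\{x>0\}$. The disc bounded by this oval consists of the upper region of $f$ and of the corners at $(0,m)$ of the adjacent primitive triangles.
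\end{proof}

\section{Folding a block}\label{sec:fold}

The aim of this section is to prove the following.

\begin{Theorem}\label{thm:fold}
Let $f$ be a block of odd height $m$ and width $w$. There is a block of height $2m+3$ and of width at most
\[ \Big(1+\frac1m\Big)\frac w2+10m \]
that carries every tree carried by $f$.
\end{Theorem}

By Lemma \ref{lem:standard} and a shear, we can replace $f$ with a standard block whose triangle $\Delta(m;a,b)$ satisfies $0<a<b<w+5m$. Let $W$ be the smallest even integer such that $2Wm\geq w+5m$, and put
\[ N:=2W,\qquad n:=m+1. \]
Both $N$ and $n$ are even, and $W\leq\frac{w}{2m}+\frac92$.

\subsection{A hyperelliptic Harnack curve}

Let $h$ be a Harnack polynomial on $\Delta_0:=\Delta(2;-1,W-1)$. Put $S:=X_{\Delta_0}$, $C:=C_h$ and $L:=\cO_S(C)|_C$. The curve $C$ has genus $g=W/2$, and $L$ has degree $N$. Let $P$ and $Q$ be the points of $C$ on the left and on the right lateral divisor. They cut their component of $\R C$ into two open arcs $A$ and $B$. We denote by $B$ the one that contains the $W$ points where $y=0$.

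The monomial $x^{W-1}$ corresponds to the vertex of $\Delta_0$ opposite to the left side. It defines a section $\mu$ of $L$ that vanishes only at $P$, so its divisor is $NP$.

\begin{Lemma}
There are real sections $\phi_A$ and $\phi_B$ of $L$ that have $N$ simple zeros on $A$ and on $B$ respectively.
\end{Lemma}

\begin{proof}
The points $(0,1)$ and $(0,2)$ belong to $\Delta_0$. For small $c\neq0$, the section $\phi_B:=y(y-c)$ has $2W=N$ simple zeros on $B$. The hyperelliptic involution of the double cover $x:C\to\mathbb{C}P^1$ is real and fixes $P$ and $Q$. It acts by $-1$ on the tangent line at $P$, so it exchanges $A$ and $B$. It also preserves the linear system $|L|=|NP|$. The image of the divisor of $\phi_B$ gives $\phi_A$.
\end{proof}

Choose a real local coordinate $s$ at $P$ that is positive on $A$, and trivialise $L$ near $P$ so that $\mu=s^N$. Normalise the two sections by $\phi_A(P)=\phi_B(P)=1$. Since $N$ is even, the real line bundle $\R L$ is trivial over the circle $\overline A\cup\overline B$, and we orient it so that $\mu\geq0$. Then
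\begin{equation}\label{eq:positive}
\phi_A>0\ \text{ on }\overline B\qquad\text{and}\qquad\phi_B>0\ \text{ on }\overline A.
\end{equation}
Put $\phi_0:=\mu$ and, for $1\leq j\leq n$,
\[ (\phi_j,A_j):=(\phi_A,A)\ \text{ if $j$ is odd},\qquad(\phi_j,A_j):=(\phi_B,B)\ \text{ if $j$ is even}. \]
For positive numbers $c_0,\dots,c_n$, consider the curve
\[ \Sigma:=\Big\{\sum_{j=0}^n c_j\phi_j\,\zeta^{n-j}=0\Big\}\subset C\times\mathbb{C}P^1, \]
and put $\eta_j:=c_{j-1}c_{j+1}/c_j^2$ for $1\leq j\leq n-1$.

\begin{Lemma}\label{lem:sheets}
There is $\eta>0$ such that the following holds whenever all the $\eta_j$ are less than $\eta$. The curve $\Sigma$ is smooth. Its real part is obtained from $n$ copies of $\R C$, the \textbf{sheets} $1,\dots,n$, by the following surgeries. For $1\leq j\leq n-1$ and at each zero of $\phi_j$, cut the sheets $j$ and $j+1$, and join them to each other on either side of the cut.

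Over $P$ and $Q$, the values of $\zeta$ on the sheets are negative and increase with the index, except that $\zeta=\infty$ on sheet $1$ over $P$.
\end{Lemma}

\begin{proof}
Put $X_j:=c_{j-1}\zeta/c_j$ and $Y_j:=c_{j+1}/(c_j\zeta)$, so that $X_jY_j=\eta_j$ and $X_{j+1}=1/Y_j$. These are the charts of a degeneration of $\mathbb{C}P^1$ to a chain of $n$ lines, with parameters $\eta_1,\dots,\eta_{n-1}$. In the $j$-th chart, the equation of $\Sigma$ reads
\[ \phi_{j-1}X_j+\phi_j+\phi_{j+1}Y_j+\dots=0, \]
where the omitted terms are polynomial in $X_j$, $Y_j$ and the parameters, and divisible by $\eta_{j-1}$ or $\eta_{j+1}$. Consecutive sections $\phi_{j-1},\phi_j$ have no common zero. When all the parameters vanish, we therefore obtain $n$ copies of $C$, the $j$-th one being the graph of $-\phi_j/\phi_{j-1}$. The copies $j$ and $j+1$ meet over the zeros of $\phi_j$, and there are no other intersections.

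Such a zero is simple, so the equation can be solved for the local coordinate on $C$. Near the intersection point, the family of curves is thus $X_jY_j=\eta_j$. For $\eta_j>0$, the half-branch $X_j>0$ is joined to $Y_j>0$, and $X_j<0$ is joined to $Y_j<0$. By \eqref{eq:positive}, both $\phi_{j-1}$ and $\phi_{j+1}$ are positive at this point. Hence the first two half-branches lie over $\{\phi_j<0\}$ and the last two lie over $\{\phi_j>0\}$, which is the stated surgery. The last assertion follows from $\zeta\sim-c_j\phi_j/(c_{j-1}\phi_{j-1})$ on sheet $j$.
\end{proof}

\subsection{Insertion of the block}\label{sec:insert}

Apply Proposition \ref{prop:subst} to $f$ and the triangle $\Delta(m;0,Nm)$, and rename the variables $(s,z)$. We obtain an M-polynomial
\[ G(s,z)=\sum_{j=1}^n G_j(s)\,z^{n-j},\qquad\deg G_j=N(j-1), \]
that carries the trees of $f$. After a reflection and a change of sign, the Harnack distribution in use gives the monomial $s^iz^{n-j}$ the sign $(-1)^{ij}$. All the lattice points of the lateral sides are vertices of the subdivision and have $i$ even, so their coefficients are positive.

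For $1\leq j\leq n$, let $c_j>0$ be the leading coefficient of $G_j$. The function $\nu$ is strictly convex on the lattice points of the right side. Taking the patchworking parameter small enough, we get $\eta_j<\eta$ for $2\leq j\leq n-1$. We then choose $c_0>0$ so small that $\eta_1<\eta$.

The curve $C_G$ meets the axis $s=0$ at $m$ points with $z<0$. It meets the right divisor at $m$ points, corresponding to branches $z\sim\lambda s^N$ with $\lambda<0$. Denote these points by $l_2,\dots,l_n$ and $r_2,\dots,r_n$, in increasing order of $z$ and of $\lambda$. For even $i$, the class of the monomial $s^iz^{n-j}$ is exceptional in the quadrant $\{s>0,z<0\}$ if $j$ is odd, and in $\{s<0,z<0\}$ if $j$ is even. By Section \ref{sec:harnack} and the proof of Proposition \ref{prop:subst}, the curve $Z(G)$ therefore contains
\begin{itemize}
\item[$(i)$] for $2\leq j\leq n-1$, an arc from $l_j$ to $l_{j+1}$ and an arc from $r_j$ to $r_{j+1}$, both in $\{s>0\}$ if $j$ is odd and in $\{s<0\}$ if $j$ is even,
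\item[$(ii)$] an arc from $l_2$ to $r_2$ in $\{s>0\}$, coming from the apex,
\item[$(iii)$] $\sum_{j=2}^{n-1}\big(N(j-1)-1\big)$ ovals.
\end{itemize}

Now let $z$ denote the tautological section on the total space of $L$, and put
\[ F^0:=c_0z^n+\sum_{j=1}^n c_j\phi_j\,\mu^{j-1}z^{n-j}. \]
Away from the fibre over $P$, the substitution $z=\mu\zeta$ identifies $\{F^0=0\}$ with $\Sigma$. Over $P$, sheet $1$ passes through the smooth point $z=-c_1/c_0$. The sheets $2,\dots,n$ pass through $z=0$, which is the only singular point. They are the branches $z\sim\lambda s^N$ corresponding to $r_2,\dots,r_n$.

\begin{Lemma}\label{lem:deform}
There is a real analytic deformation $F^\eps=c_0z^n+\sum_{j=1}^n f_j^\eps z^{n-j}$ of $F^0$, with $f_j^\eps\in H^0(C,L^j)$, that has the form required in Theorem \ref{thm:viro} $b)$ at the singular point, with the polynomial $G$.
\end{Lemma}

\begin{proof}
The expression $G_j^\eps(s):=\eps^{N(j-1)}G_j(s/\eps)$ is a polynomial in $(\eps,s)$, equal to $c_js^{N(j-1)}$ at $\eps=0$. For small $\eps$, its zeros form a real divisor $E_j^\eps$ on $C$, supported near $P$. The line bundle $L^j(-E_j^\eps)$ has degree $N=4g>2g-2$, so its $H^1$ vanishes. Hence the real section $c_j\phi_j\mu^{j-1}$ of $L^j$, which vanishes on $E_j^0$, extends to an analytic family of real sections $f_j^\eps$ vanishing on $E_j^\eps$.

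Near $P$, we have $f_j^\eps=u_j(\eps,s)\,G_j^\eps(s)$ with $u_j$ analytic and $u_j(0,0)=1$. The sum $\sum_jG_j^\eps(s)z^{n-j}$ equals $\eps^{Nm}G(s/\eps,z/\eps^N)$ and has weight $Nm$. All the other terms of $F^\eps$, including $c_0z^n$, have larger weight.
\end{proof}

Fix a small $\eps>0$ and put $\Gamma:=\{F^\eps=0\}$. This curve is smooth. Denote by $p_1,\dots,p_n$ and $q_1,\dots,q_n$ its points over $P$ and over $Q$. They are real and distinct, and we number them in increasing order of $z$. Thus $p_1$ lies on sheet $1$, the points $p_2,\dots,p_n$ correspond to $l_2,\dots,l_n$, and $q_j$ lies on sheet $j$.

\begin{Proposition}\label{prop:gamma}
The curve $\R\Gamma$ has $n(g-1)+N\binom n2+1$ components that avoid the fibres over $P$ and $Q$. Among them are the ovals of $G$, with their discs. One more component passes through
\[ p_n,\dots,p_1,\;q_1,\dots,q_n \]
in this order. Its arcs from $p_j$ to $p_{j+1}$ and from $q_j$ to $q_{j+1}$ lie over $A_j$.
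\end{Proposition}

\begin{proof}
We combine Lemma \ref{lem:sheets} with Theorem \ref{thm:viro} $b)$. Observe that over $A_j$, the sheets $j$ and $j+1$ are cut only at the zeros of $\phi_j$, and that near $P$ the arcs $(i)$ with index $j$ lie over $A_j$. We find the following components away from the two fibres.

-- There are $ng$ components over the $g$ ovals of $C$.

-- For $1\leq j\leq n-1$, the sheets $j$ and $j+1$ form $N-1$ components between consecutive zeros of $\phi_j$.

-- For $2\leq j\leq n-1$, the same sheets form one more component between $P$ and the nearest zero of $\phi_j$ along $A_j$. It is closed up by the arc from $r_j$ to $r_{j+1}$.

-- There are the ovals $(iii)$.

\noindent
Their total number is
\[ ng+(n-1)(N-1)+N\sum_{j=2}^{n-1}(j-1)=n(g-1)+N\binom n2+1. \]

For $j\geq2$, the point $p_j$ is joined to $p_{j+1}$ by an arc $(i)$. From $p_2$, the arc $(ii)$ leads to sheet $2$ over $A$. This sheet turns at the first zero of $\phi_1$ and comes back to $p_1$ along sheet $1$. Over $B$, sheet $1$ is not cut, so it joins $p_1$ to $q_1$. Finally, the sheets $j$ and $j+1$ join $q_j$ to $q_{j+1}$, turning at the zero of $\phi_j$ nearest to $Q$ along $A_j$.
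\end{proof}

\subsection{Proof of Theorem \ref{thm:fold}}

We first move $\Gamma$ into the surface $S$. For $j\geq1$, we have $H^1\big(S,\cO_S((j-1)C)\big)=0$, see \cite[\S 3.5]{Ful}. Hence $f_j^\eps$ extends to a real section $\tilde f_j$ of $\cO_S(jC)$. Put $\tilde f_0:=c_0$. In the total space of $\cO_S(C)$, consider the surfaces and curves
\[ S_t:=\{h=tz\},\qquad\Gamma_t:=S_t\cap\Big\{\sum_{j=0}^n\tilde f_jz^{n-j}=0\Big\}. \]
The surface $S_0$ is the total space of $L$, and $\Gamma_0=\Gamma$. For $t\neq0$, the projection identifies $S_t$ with $S$, and $\Gamma_t$ with the curve defined by
\[ H:=\sum_{j=0}^n t^j\tilde f_j\,h^{n-j}. \]
The family $\Gamma_t$ is proper, since its equation is monic in $z$ up to the constant $c_0$. The curve $\Gamma_0$ is smooth and transverse to the pull-backs of the lateral divisors, and the family $S_t$ is smooth along $S_0$. For small real $t\neq0$, any fixed compact part of $\R S_0$ is therefore carried into $\R S$ by an embedding that respects the curves and the lateral divisors.

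It follows that $H$ has Newton polygon $n\Delta_0=\Delta\big(2n;-n,n(W-1)\big)$, and that $\R C_H$ is described by Proposition \ref{prop:gamma}. After a small perturbation, $C_H$ is also transverse to the bottom divisor. By adjunction, its genus is $n(g-1)+N\binom n2+1$. Thus $H$ is an M-polynomial, and it carries the trees of $f$.

The points $p_1,\dots,p_n$ now lie on the left divisor, close to $P$ and in this order. Let $\alpha_j$ be the arc from $p_j$ to $p_{j+1}$. Both of its ends lie in the quadrant that contains $A_j$ near $P$. This quadrant alternates with $j$. The same holds at $Q$.

Next, we make the lateral sides primitive. Let $\Delta':=\Delta(2n;-n-1,-n)$, and let $e$ be its common side with $n\Delta_0$. Up to a monomial, the truncation $H^e$ of $H$ to $e$ is a polynomial of degree $n$ in one variable, with simple real roots of the same sign. Its coefficients have constant or alternating signs, so these signs extend to a Harnack distribution $\delta$. Choose a lattice point $v\in\Delta'$ at lattice distance $1$ from $e$, for instance the third vertex of a triangle adjacent to $e$ in a primitive triangulation. Apply Lemma \ref{lem:subdiv} to $\conv(e,v)\subset\Delta'$, and patchwork $H^e$ with the signs $\delta$ outside $e$. We obtain a polynomial $H'$ on $\Delta'$ whose truncation to $e$ is $H^e$.

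In suitable monomial coordinates, the curve of the cell $\conv(e,v)$ is the graph of the above polynomial in one variable. Its chart does not change up to isotopy when the roots move, staying distinct and of the same sign. It is therefore the chart given by $\delta$ on the primitive triangulation of this cell. Hence $H'$ has the chart of a Harnack polynomial. Denote by $\beta_j$ its arc from $p_j$ to $p_{j+1}$. The quadrant of $\beta_j$ also alternates with $j$. Applying if necessary the reflection attached to $e$, together with a change of sign to restore $H^e$, we can assume that $\beta_j$ lies in the quadrant of the ends of $\alpha_j$ for every $j$.

Patchwork $H$ with $H'$. Each $\alpha_j\cup\beta_j$ becomes a new component, and these $n-1$ components account for the $n-1$ lattice points inside $e$. What is left of the two components through the $p_j$ joins into a single one. It contains $q_1,\dots,q_n$ and the point on the new left divisor. The patchwork is therefore an M-polynomial. Proceed in the same way on the right. We obtain an M-polynomial on
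\[ \Delta\big(2n;\,-n-1,\;n(W-1)+1\big) \]
with one component meeting both lateral divisors. Since $n$ is even, both lateral sides are primitive. We have a block of height $2n$ that carries the trees of $f$.

Finally, we make the height odd. A block of even height has $c_a=c_b$, so Proposition \ref{prop:subst} applies to it. Use the triangle $\Delta(2n+1;-n-1,b)$, where $b$ is the smallest integer such that $b\geq n(W-1)+1$ and $b\equiv1\pmod{2n+1}$. The result is a block of height $2n+1=2m+3$. As $m\geq3$, its width is at most
\[ nW+2n+2\leq(m+1)\Big(\frac{w}{2m}+\frac92\Big)+2m+4\leq\Big(1+\frac1m\Big)\frac w2+10m. \]
This proves Theorem \ref{thm:fold}.\qed

\section{Counting M-curves}\label{sec:count}

\subsection{Main statements}

\begin{Theorem}\label{thm:plane}
There are constants $c,C>0$ such that, for all large $d$, the number $M_d$ of isotopy types of M-curves of degree $d$ in $\rp$ satisfies
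\[ e^{cd^2}\leq M_d\leq e^{Cd^2}. \]
The lower bound holds for the M-curves in maximal position with respect to two lines.
\end{Theorem}

By an affine automorphism of $\Z^2$, any side of any lattice polygon can be made its bottom. The next statement therefore applies to any projective toric surface with one marked toric divisor.

\begin{Theorem}\label{thm:toric}
For any grounded polygon $\Delta$, there is $c>0$ with the following property. For all large $d$, the M-polynomials $f$ with Newton polygon $d\Delta$ that are Harnack away from the bottom realise at least $e^{cd^2}$ topological types of pairs $(\R X_\Delta,\R C_f)$.
\end{Theorem}

\begin{Theorem}\label{thm:density}
For any finite collection $\mathcal S$ of disjoint circles in a disc, there is $c>0$ with the following property. For all large $d$, some plane M-curve of degree $d$ has a subset of ovals that consists of at least $cd^2$ isotopic copies of $\mathcal S$, lying in disjoint discs.
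\end{Theorem}

\begin{Remark}
The constant $c$ given by the proof of Theorem \ref{thm:plane} is very small. We do not know whether $\log M_d/\log I_d$ tends to $1$. In Theorem \ref{thm:density}, the discs may meet other ovals of the curve.
\end{Remark}

\subsection{Proofs}

For odd $m\geq3$ and real $w$, let $\tau(m,w)$ be the number of trees carried by blocks of height $m$ and width at most $w$. Theorem \ref{thm:fold} gives
\begin{equation}\label{eq:fold}
\tau\Big(2m+3,\;\Big(1+\frac1m\Big)\frac w2+10m\Big)\geq\tau(m,w).
\end{equation}
Our constructions create many auxiliary ovals. The next lemma shows that we need not keep track of them.

\begin{Lemma}\label{lem:power}
For $w':=16w+66m$, we have $\tau(m+2,w')\geq\big(\tau(m,w)/(mw')\big)^{16}$.
\end{Lemma}

\begin{proof}
Take a sequence of $16$ trees counted by $\tau(m,w)$. By Lemma \ref{lem:standard} and Proposition \ref{prop:enclose}, there is a block of height $m+2$ and width at most $16(w+4m)+m+1\leq w'$ with an oval that encloses $16$ ovals having these trees. Assign to the sequence the tree of the enclosing oval. By Pick's formula, this tree has at most $(m+2)w'/2\leq mw'$ vertices. Each term of the sequence is the subtree formed by one of these vertices and all its descendants. Hence a given tree is assigned to at most $(mw')^{16}$ sequences.
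\end{proof}

The lemma is useful only when $\tau(m,w)$ is large compared with $mw$. This provides the start of the induction.

\begin{Lemma}\label{lem:start}
There is a constant $K_0\geq1$ such that $\tau(7,K_0r^2)\geq2^r-1$ for all integers $r\geq1$.
\end{Lemma}

\begin{proof}
A Harnack polynomial on $\Delta(3;-1,1)$ has two empty ovals. By Lemma \ref{lem:standard}, there is a standard block of height $3$ whose ovals are all empty and which has $\ell\geq1$ upper ovals. Apply Proposition \ref{prop:enclose} to $i$ copies of it. We get a block of height $5$ and width $O(i)$ with exactly one non-empty oval, which encloses $i\ell$ ovals. By Lemma \ref{lem:standard}, we can assume that this block $f_i$ is standard and that its non-empty oval is an upper oval.

For a non-empty subset $J\subset\{1,\dots,r\}$, apply Proposition \ref{prop:enclose} to the $f_i$ with $i\in J$. The resulting block has height $7$ and width $O(r^2)$. The non-empty ovals inside the enclosing oval contain $i\ell$ ovals each, for $i\in J$. The tree of the enclosing oval therefore determines $J$.
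\end{proof}

\begin{Proposition}\label{prop:count}
There is a constant $K$ such that, for every $k\geq0$, the blocks of odd height at most $K4^k$ and of width at most $K4^k$ carry at least $\exp(16^k)$ trees.
\end{Proposition}

\begin{proof}
For an integer $r$ to be fixed below, put $m_0:=7$, $w_0:=K_0r^2$ and
\[ m_{k+1}:=2m_k+7,\qquad w_{k+1}:=8\Big(1+\frac1{m_k}\Big)w_k+50m_k. \]
Put $\tau_k:=\tau(m_k,w_k)$. Apply Lemma \ref{lem:power}, and then \eqref{eq:fold} at height $m_k+2$. Since $m_k\geq7$, the resulting width is at most $w_{k+1}$, and we get
\begin{equation}\label{eq:rec}
\log\tau_{k+1}\geq16\log\tau_k-16\log\big(m_k(16w_k+66m_k)\big).
\end{equation}
We have $7\cdot2^k\leq m_k\leq14\cdot2^k$. Hence the product $\prod(1+1/m_k)$ and the series $\sum8^{-k}m_k$ converge. It follows that
\[ w_k\leq K_1w_08^k\qquad\text{and}\qquad m_k(16w_k+66m_k)\leq K_2w_016^k, \]
with absolute constants $K_1,K_2\geq1$. Divide \eqref{eq:rec} by $16^{k+1}$ and sum over $k$. With Lemma \ref{lem:start}, this gives
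\[ \frac{\log\tau_k}{16^k}\geq\log\tau_0-\sum_{i\geq0}\frac{\log(K_2w_016^i)}{16^i}\geq\log(2^r-1)-\frac{16}{15}\log(K_0r^2)-K_3, \]
where $K_3$ is an absolute constant. Fix $r$ so that the right-hand side is at least $1$. Then $\tau_k\geq\exp(16^k)$ for all $k$.

Now apply \eqref{eq:fold} $k$ more times, starting from $(m_k,w_k)$. After $i$ steps, the height lies between $2^im_k$ and $2^i(m_k+3)$. In particular, the product of all the factors $1+1/m$ is at most $e^{2/7}<2$. The final height is at most $2^k(m_k+3)$, and the final width is at most
\[ 2\Big(2^{-k}w_k+10\sum_{i<k}2^i(m_k+3)\Big). \]
Both are $O(4^k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
By Lemma \ref{lem:standard} and a shear, we can assume that the blocks of Proposition \ref{prop:count} are standard and that their triangles lie in the square $[0,6K4^k]^2$. There is $\theta>0$ such that, for all large $d$, a horizontal lattice translate of $d\Delta$ contains $[0,\theta d]^2$. Let $k$ be the largest integer such that $6K4^k\leq\theta d$. Then $16^k\geq\big(\theta d/(24K)\big)^2$.

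By Proposition \ref{prop:subst}, each of the $\exp(16^k)$ trees is carried by an M-polynomial on $d\Delta$ that is Harnack away from the bottom. A component of $\R C_f$ bounds at most two discs in $\R X_\Delta$. Hence one topological type of pairs accounts for at most $2(g_{d\Delta}+1)=O(d^2)$ trees. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The lower bound is Theorem \ref{thm:toric} for the standard triangle. For the upper bound, the isotopy type of a smooth curve of degree $d$ is determined by the rooted forest of its ovals. For an M-curve, the number $v\leq d^2$ of vertices of this forest depends only on $d$, and there are at most $4^v$ rooted forests with $v$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Run the construction of Proposition \ref{prop:count} starting from a single oval, and use $16$ copies of the current oval at each enclosing step. These copies lie outside one another and inside the new oval, and folding preserves the tree of the latter. After $k$ steps, some of the ovals are thus nested like the complete $16$-ary tree of depth $k$. Fold $k$ more times and complete the block to a plane curve as in the proof of Theorem \ref{thm:toric}. We obtain an M-curve of degree $d$ containing these ovals, with $16^k\geq c'd^2$ for an absolute constant $c'>0$.

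By induction on the number of circles, the nesting order of $\mathcal S$ is induced on some set of vertices of the complete $16$-ary tree of some depth $k_0$. For $k\geq k_0$, the tree of depth $k$ contains $16^{k-k_0}$ complete subtrees of depth $k_0$ whose roots are pairwise incomparable. They give at least $16^{-k_0}c'd^2$ copies of $\mathcal S$ in disjoint discs.
\end{proof}

\end{document}
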